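# Strongly Polynomial Construction and Worst-Case Redundancy of Optimal $N$-bit-delay AIFV Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper presents a construction of globally optimal $N$-bit-delay almost instantaneous fixed-to-variable-length (AIFV) codes that runs in strongly polynomial time for every fixed $N$. The construction of Sugiura *et al.* solves integer programs and guarantees optimality only over a subset of modes that is not known in advance. The present one attains the optimum over any prescribed set of modes, including the set of all modes, for every stationary memoryless source. We first bound the number of cost updates independently of the source probabilities. We then optimize a single code tree with unrestricted modes by dynamic programming. Finally, we prove that the worst-case redundancy of the constructed codes, over all finite alphabets and sources, is $\Theta(2^{-N})$.

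## 1 Introduction

Huffman codes are optimal when every source symbol must be decoded as soon as its codeword ends. AIFV codes [3] and AIFV-$m$ codes [4] compress better by switching among several code trees and letting the decoder look ahead. Sugiura, Kamamoto, and Moriya [2] gave the general form of such codes for a lookahead of $N$ bits. Each of their trees carries a *mode*, which specifies the strings that can start its output.

Sugiura *et al.* [1] studied how to optimize these codes. Their main theorem states that a cost-updating iteration stops after finitely many steps at an *E-optimal* code, one that is optimal for some subset of the given modes. Optimality for all the given modes (*F-optimality*) is only tested afterwards. Their integer program for a single tree also restricts the modes to intervals. They verified global optimality (*G-optimality*) numerically for binary sources with $N=2,3$.

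More is known for narrower classes. Hashimoto and Iwata proved that Huffman codes are globally optimal for $N=1$ and AIFV-2 codes for $N=2$ [5, 6]. For general $N$, they reduced the number of trees to be considered [7]. Optimal AIFV-$m$ codes can be found in weakly polynomial time, that is, with an operation count depending on the precision of the probabilities [8, 9, 10]. The iteration is known to reach the optimum when every tree links to the initial tree, but only with an exponential bound on its length [10]. We know of no earlier polynomial-time construction of G-optimal codes for any $N\ge3$.

As for compression efficiency, the worst-case redundancy of AIFV-$m$ codes was shown in [4] to be $1/m$ for $m\le4$, and conjectured there to be $1/m$ in general. Shayevitz *et al.* [11] obtained exponential decay under a different constraint, with delay counted in source symbols and an exponent depending on the source.

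This paper replaces E-optimality by F- and G-optimality, and finite termination by strongly polynomial time for fixed $N$ (Theorem 1). It also determines the worst-case redundancy of the optimal codes up to an absolute constant factor (Theorem 4).

Sections 2 and 3 fix the notation and the class of codes. Section 4 states the main theorem and analyzes the cost updating. Section 5 restricts the structure of optimal trees, and Section 6 uses this to complete the algorithm. Section 7 evaluates the redundancy, leaving the proof of the upper bound to the Appendix.

## 2 Preliminaries

We use the following notation.

- $\mathbb A_M$: a source alphabet of size $M\ge2$. The source is memoryless, with probabilities $p(a)>0$, largest probability $p_{\max}$, and entropy $H(p)$.
- $\mathbb W_N$: the set of binary strings of length $N\ge1$.
- $[w]$: the half-open dyadic subinterval of $[0,1)$ with binary prefix $w$. For $S\subseteq\mathbb W_N$, we put $[wS]=\bigcup_{s\in S}[ws]$ and $[S]=\bigcup_{s\in S}[s]$.
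- $|\cdot|$: the length of a string or an interval.
- $\log$: the logarithm to base 2.
- The *scale* of a real number $x\ne0$: the integer $\lfloor\log|x|\rfloor$.

Constants in $O(\cdot)$ are absolute. A construction is *strongly polynomial* if it uses a number of arithmetic operations and comparisons polynomial in $M$ and, for rational $p$, only numbers of polynomial bit length.

## 3 $N$-bit-delay AIFV codes

### 3.1 Linked code forests and their rule

A *mode* is a nonempty subset of $\mathbb W_N$. It is *basic* if both 0 and 1 occur as first bits of its members. A *code tree* $T_k$ has a mode $\mathrm{Mode}_k$ and gives each symbol $a$ a possibly empty codeword $\mathrm{Cword}_k(a)$ and a link $\mathrm{Link}_k(a)$. A *code forest* is a finite family of trees, closed under links, that obeys the following rule.

**Rule 1 (Decodability).** For each $k$, the *regions* $[\mathrm{Cword}_k(a)\,\mathrm{Mode}_{\mathrm{Link}_k(a)}]$, $a\in\mathbb A_M$, are pairwise disjoint subsets of $[\mathrm{Mode}_k]$.

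The encoder outputs the codeword and moves to the linked tree. By Rule 1, the decoder identifies the symbol within $N$ further bits.

The $N$-bit-delay AIFV codes are the forests with basic modes, started at a tree of mode $\mathbb W_N$. In [1], a mode $S$ is written as the list of maximal dyadic intervals in $[S]$. Under this translation, the prefix conditions of [1] become Rule 1.

### 3.2 Expected code length

Put
$$L_k=\sum_a p(a)\,|\mathrm{Cword}_k(a)|,\qquad P_{k,k'}=\sum_{a:\,\mathrm{Link}_k(a)=k'}p(a).$$
The expected code length is $\Pi^{\rm t}L$, where $\Pi$ is a stationary distribution of $P$. When there are several stationary distributions, our statements hold for every choice.

## 4 Code construction problem

### 4.1 Formal definition and main theorem

Let $S_0,\dots,S_{K-1}$ be distinct modes. A forest is *F-optimal* if it minimizes the expected code length among forests with these modes. It is *G-optimal* if it does so among all $N$-bit-delay AIFV codes, with any number of trees. We write $\mathcal L(N,p)$ for the latter minimum.

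**Theorem 1 (Strongly polynomial optimal construction).** For every source and every set of $K$ modes, Procedure 1 below outputs an F-optimal forest. When the set consists of all basic modes, the output is G-optimal. The procedure takes $(MN)^{O(K^2)}$ iterations and
$$M^{2^{O(2^N)}}$$
arithmetic operations and comparisons in total. It is strongly polynomial for every fixed $N$.

AIFV-$m$ codes correspond to $N=m$ and the modes $[0,1)$ and $[2^{-j},1)$ for $2\le j\le m$ [1]. Theorem 1 therefore also gives a strongly polynomial construction for the problems of [8, 9, 10].

### 4.2 Construction problem decomposition

We keep the tree-wise problem of [1].

**Minimization problem 1 (One tree).** Given $k$ and costs $C\in\mathbb R^K$, minimize
$$\sum_a p(a)\bigl(|\mathrm{Cword}(a)|+C_{\mathrm{Link}(a)}\bigr)$$
over trees of mode $S_k$ that obey Rule 1, where link $k'$ leads to mode $S_{k'}$.

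Lemma 3 in Section 5 shows that minimizers exist and that their codewords have at most $D=2MN$ bits.

We change the cost update by introducing a discount $\gamma=1-\eta$.

**Procedure 1 (Discounted cost updating).** Set $C^{(0)}=0$. For $i=1,2,\dots$, do the following.

a. Solve Minimization problem 1 for each $k$ with costs $C^{(i-1)}$. Let $L^{(i)}$ and $P^{(i)}$ describe the resulting forest.

b. Put $C^{(i)}=\gamma(I-\gamma P^{(i)})^{-1}L^{(i)}$.

c. If $C^{(i)}=C^{(i-1)}$, output this forest and stop.

Here $\eta$ is a symbol, and rational functions of $\eta$ are compared by their values for all sufficiently small $\eta>0$. Step a uses the deterministic algorithm of Section 6. Only finitely many forests can occur, so only finitely many different comparisons are made. The symbolic run therefore coincides with the numerical run for every sufficiently small real $\eta>0$.

This procedure is Howard's policy iteration [12] with Blackwell's vanishing discount [13], handled symbolically as in [14]. Its finite termination is classical. The difficulty is to bound its length when each mode admits exponentially many trees.

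### 4.3 Number of cost updates

**Theorem 2 (Iteration bound).** For every real $\gamma\in(0,1)$, and hence also for symbolic $\eta$, Procedure 1 stops within $(MN)^{O(K^2)}$ iterations.

We use two lemmas. The first is a version of a lemma of Goemans, presented by Radzik [15]. Asadi *et al.* [16] apply such a lemma to policy iteration with a fixed discount. The second lemma removes the dependence on the discount. Its grouping by the magnitudes of visit counts was suggested by the analysis of Post and Ye [17].

**Lemma 1 (Few scales).** For $\xi\in\mathbb R^r$ and an integer $U\ge1$, the nonzero numbers $z^{\rm t}\xi$ with $z\in\{-U,\dots,U\}^r$ have at most $4r\log(6rU)$ scales.

**Lemma 2 (Few improvements).** Let $V_1\ge V_2\ge\cdots$ be real numbers. Let $x^{(i)},\Delta^{(i)}\in\mathbb R_{\ge0}^K$ satisfy
$$V_{i-1}-V_j\le x^{(j)\rm t}\Delta^{(i)}\qquad(2\le i\le j),\tag{1}$$
with equality for $j=i$. Suppose that the nonzero entries of the $x^{(i)}$ and the nonzero differences $V_i-V_j$ have at most $B$ scales altogether. Then $V_i<V_{i-1}$ for at most $(B+1)^{K+1}$ indices $i$.

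*Proof of Lemma 1.* List the scales in order and pick a positive value from every second one. We obtain $s$ values, each more than twice the preceding one, and there are at most $2s$ scales. The $2^s$ subset sums are distinct, and each is $z^{\rm t}\xi$ for an integer vector with $\|z\|_\infty\le sU$. Hence
$$s\le r\log(3sU)=r\log\frac{s}{2r}+r\log(6rU)\le\frac s2+r\log(6rU).\qquad\blacksquare$$

*Proof of Lemma 2.* Classify the indices with $V_i<V_{i-1}$ by the scales of the $K$ entries of $x^{(i)}$, treating zero as one extra scale. There are at most $(B+1)^K$ classes.

Let $i_1<\dots<i_s=j$ lie in one class. For each $i$ among them, $x^{(j)}\le2x^{(i)}$. Thus (1) gives $V_{i-1}-V_j\le2(V_{i-1}-V_i)$, that is,
$$V_i-V_j\le\tfrac12(V_{i-1}-V_j).$$
By monotonicity, each of the positive numbers $V_{i_1-1}-V_j,\dots,V_{i_s-1}-V_j$ is at most half the preceding one. Their scales differ, so $s\le B$. $\blacksquare$

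*Proof of Theorem 2.* We verify (1) and then count the scales.

**a.** For $i\ge2$, put
$$\Delta^{(i)}=C^{(i-1)}-\gamma\bigl(L^{(i)}+P^{(i)}C^{(i-1)}\bigr).$$
Step a minimizes every entry of the parenthesis, and the previous forest would make $\Delta^{(i)}$ zero. Thus $\Delta^{(i)}\ge0$. The same minimality gives
$$(I-\gamma P^{(j)})(C^{(i-1)}-C^{(j)})=C^{(i-1)}-\gamma\bigl(L^{(j)}+P^{(j)}C^{(i-1)}\bigr)\le\Delta^{(i)},$$
with equality for $j=i$.

Multiply by $x^{(j)\rm t}=\mathbf 1^{\rm t}(I-\gamma P^{(j)})^{-1}\ge\mathbf 1^{\rm t}$. This yields (1) for $V_i=\mathbf 1^{\rm t}C^{(i)}$ and shows that $V_i\le V_{i-1}$. If $V_i=V_{i-1}$, then $\Delta^{(i)}=0$, so $C^{(i)}=C^{(i-1)}$ and the procedure stops.

**b.** Put $q_a=\gamma p(a)$. Each entry of $I-\gamma P^{(i)}$ and $\gamma L^{(i)}$ is an affine function of $q$ with integer coefficients whose absolute values sum to at most $2MD$. A $K\times K$ determinant of such entries has degree at most $K$ and absolute coefficient sum at most $(2KMD)^K$.

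By Cramer's rule, every $x^{(i)}_k$ and every $V_i-V_j$ is a quotient of two integer polynomials in $q$, of degree at most $2K$, with coefficients bounded by $U=2K(2KMD)^{2K}$. Apply Lemma 1 to the vector of the $r\le(M+1)^{2K}$ monomials, evaluated at $q$. The numerators and denominators have at most $B_0=4r\log(6rU)=(MN)^{O(K)}$ scales, so the quotients have at most $2B_0^2$. Lemma 2 completes the proof. $\blacksquare$

### 4.4 Optimality guaranteed by cost updating

**Theorem 3 (Optimality of the output).** There are $g\in\mathbb R$ and $h\in\mathbb R^K$ such that every feasible tree of mode $S_k$ satisfies
$$g+h_k\le\sum_a p(a)\bigl(|\mathrm{Cword}(a)|+h_{\mathrm{Link}(a)}\bigr),\tag{2}$$
with equality for the output trees of Procedure 1. The output has expected code length $g$. No forest with modes among $S_0,\dots,S_{K-1}$ does better, even if it repeats modes.

*Proof.* Let $C$ be the final cost vector. For small $\eta>0$, the minimum in Minimization problem 1 equals $C_k/\gamma$ and is attained by the output tree. Also, $0\le C_k\le D/\eta$.

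For any $k,k'$, we obtain a feasible tree by appending distinct $\lceil\log M\rceil$-bit strings to one member of $S_k$ and linking every symbol to $k'$. Therefore
$$C_k\le N+\lceil\log M\rceil+C_{k'}.$$
The rational functions $\eta C_0$ and $C_k-C_0$ are thus bounded as $\eta\downarrow0$. Let $g$ and $h_k$ be their limits. Since
$$C_k/\gamma-C_0=(C_k-C_0)+\eta C_k/\gamma\longrightarrow h_k+g,$$
subtracting $C_0$ from the objective and taking limits gives (2), including the equality.

For any forest, average (2) over a stationary distribution. The terms in $h$ cancel, leaving $g\le\Pi^{\rm t}L$, with equality for the output. $\blacksquare$

We may also sum (2) along the first $\ell$ source symbols. Even with infinitely many trees, the expected number of output bits is then at least
$$\ell g-(\max_kh_k-\min_kh_k).\tag{3}$$

## 5 General properties of optimal code trees

**Lemma 3 (Bounded costs and depth).** Minimization problem 1 has a minimizer for every $C$. Every minimizer

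a. uses only links $k'$ with $C_{k'}\le\min_jC_j+N$, and

b. has codewords of at most $D=2MN$ bits.

*Proof.* **a.** Suppose that a symbol has codeword $w$ and a link $k'$ violating the bound. Choose $s\in S_{k'}$, and give the symbol the codeword $ws$ and a cheapest link. Its new region lies in the old one, and the objective strictly decreases.

**b.** In the binary tree of all prefixes of codewords, mark depth 0, the depths of the codewords, and the depths of the nodes with two children. At most $2M$ depths are marked. If a codeword is longer than $D$, some consecutive marked depths $e<e'$ satisfy $e'-e>N$.

Take a node $v$ at depth $e+N$. It is not a codeword, and it has exactly one child $vy$. The set $[S_k]$ and the regions of codewords of length at most $e$ are unions of dyadic intervals of depth $e+N$. Since $[v]$ contains another region, it lies in $[S_k]$ and avoids all of those regions. Every remaining codeword either extends $vy$ or is incomparable with $v$.

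Replacing the prefix $vy$ by $v$ therefore preserves Rule 1 and the links, and it strictly decreases the objective. Repeating this brings any tree into the finite set of trees of depth at most $D$, so a minimizer exists. $\blacksquare$

## 6 Code-forest construction algorithm

### 6.1 Code-tree-wise optimization

We build a tree level by level and record only counts, following Golin and Rote [18] and, for AIFV codes, Iwata and Yamamoto [19]. General modes raise two additional issues. Several symbols may share a node, and the order of the costs need not follow the order of the depths.

**Lemma 4 (Tree-wise optimization).** Minimization problem 1 can be solved in $M^{O(NQ)}$ operations, where $Q=2^{2^N}$.

*Proof.* Shift the costs so that $\min_jC_j=0$, and discard the links with $C_j>N$, as Lemma 3 permits. Call a pair $(w,j)$ of a codeword and a link a *slot*, with *price* $|w|+C_j$. We show that feasibility and cost can both be tracked locally.

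**a. Feasibility.** Suppose that slots have been chosen at the proper prefixes of a node $v$. Define its *free set* $F(v)$ as the set of $s\in\mathbb W_N$ for which $[vs]$ lies in $[S_k]$ and avoids the regions of those slots. The root has free set $S_k$.

Regions at incomparable nodes are automatically disjoint. Hence Rule 1 holds exactly when, at every node $v$, the modes of the slots placed at $v$ are disjoint subsets of $F(v)$. If $F'$ is what remains of $F(v)$ after removing them, then
$$F(vy)=\{s_1\cdots s_N\mid ys_1\cdots s_{N-1}\in F'\}\qquad(y=0,1),\tag{4}$$
because all the sets involved are unions of dyadic intervals of depth $|v|+N$. Nodes with the same depth and free set are therefore interchangeable.

**b. Cost.** Sort the probabilities as $p_1\ge\dots\ge p_M$. For a given set of $M$ slots, it is optimal to assign the symbols in order of increasing price. If $y(z)$ slots have price at most $z$, the objective is then
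$$\int_0^{D+N}\ \sum_{a>y(z)}p_a\ dz.\tag{5}$$
For $z\in[d,d+1)$, all slots of depth at most $d-N$ count toward $y(z)$, and none of depth greater than $d$ do. So this part of the integral is determined by the number of slots up to depth $d$ and the number of slots with each link at depths $d-N+1,\dots,d$. It is computed by sorting at most $NK$ prices.

**c. Shortest path.** Form a graph whose vertices record:

- the current depth $d\le D+N$;
- the number of waiting nodes with each free set, at depths $d$ and $d+1$;
- the total number of slots so far;
- the number of slots with each link at the last $N$ depths.

Every count is at most $M$. Initially, only the root is waiting.

An edge of weight zero processes one waiting node at depth $d$. It places slots as in part a and chooses which children become waiting, with free sets given by (4). No node deeper than $D$ is created. When no node waits at depth $d$, an edge advances to $d+1$, weighted by the part of (5) over $[d,d+1)$.

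The graph is acyclic. Each path to depth $D+N$ with $M$ slots yields a feasible tree whose objective is the weight of the path. Conversely, each minimizer yields such a path by keeping just the prefixes of its codewords, at most $M$ per depth.

There are at most $(D+N+1)(M+1)^{2Q+NK+1}$ vertices, each of out-degree at most $4Q2^K+1$. Since $K\le Q$, a shortest path is found within the stated bound. $\blacksquare$

### 6.2 Proof of the main theorem

*Proof of Theorem 1.* Theorem 3 gives F-optimality. It allows competing forests to repeat modes, so it gives G-optimality when all basic modes are used. Theorem 2 and Lemma 4 give the operation count, provided the symbolic arithmetic is inexpensive.

In each iteration, the costs are polynomials in $\eta$ of degree at most $K$, divided by the common positive denominator $\det(I-\gamma P)$. The same holds for all prices and path weights in Lemma 4. An operation on them acts on $O(K)$ coefficients, and a sign is read from the lowest nonzero coefficient. The cost update and the stopping test fit within the bound even if the determinants are expanded directly.

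All these coefficients are integer polynomials in $p$ of degree at most $2K$. They are recomputed from the forests at each iteration, so their size does not accumulate. For rational $p$ and fixed $N$, they have polynomial bit length. $\blacksquare$

### 6.3 Relationship with the conventional iteration

The undiscounted iteration [1, 10, 20] instead updates the costs by solving $\bar L\mathbf 1+(I-P)C=L$ with $C_0=0$. Our bound applies to it as well.

**Corollary 1.** If every tree can reach $T_0$ in every iteration, the undiscounted iteration reaches $C^{(i)}=C^{(i-1)}$ within $(MN)^{O(K^2)}$ steps.

*Proof.* For $i\ge2$, put $\Delta^{(i)}=\bar L^{(i-1)}\mathbf 1+(I-P^{(i)})C^{(i-1)}-L^{(i)}$. As in Theorem 2, $\Delta^{(i)}\ge0$ and
$$(\bar L^{(i-1)}-\bar L^{(j)})\mathbf 1+(I-P^{(j)})(C^{(i-1)}-C^{(j)})\le\Delta^{(i)},$$
with equality for $j=i$. Multiplying by the stationary distribution $\Pi^{(j)\rm t}$ gives (1) for $V_i=\bar L^{(i)}$.

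On a stretch where $\bar L^{(i)}$ is constant, delete coordinate 0 and let $\hat P$ denote the remaining submatrix. By reachability, $\mathbf 1^{\rm t}(I-\hat P^{(j)})^{-1}$ exists and is at least $\mathbf 1^{\rm t}$. Multiplying by it gives (1) for $V_i=\mathbf 1^{\rm t}C^{(i)}$, with a strict decrease whenever the costs change.

In both cases, Cramer's rule bounds the scales as before, now with $q=p$. Hence both the number of stretches and the length of each are $(MN)^{O(K^2)}$. $\blacksquare$

## 7 Evaluation of the redundancy

Let $R_N=\sup_{M,p}\bigl(\mathcal L(N,p)-H(p)\bigr)$ be the worst-case redundancy of the constructed G-optimal codes.

**Theorem 4 (Worst-case redundancy).** There is an absolute constant $A_0$ such that, for every $N\ge1$,
$$2^{1-N}\le R_N\le A_0\,2^{-N}.$$

*Proof.* The upper bound is proved in the Appendix. For the lower bound, let $\mathbb F=\{j2^{-e}\mid j,e\in\mathbb Z,\ 1\le j\le2^N\}$. Every interval $(x/2,x]$ contains exactly $2^{N-1}$ members of $\mathbb F$. Therefore the function
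$$\rho(x)=2^{1-N}\,\#\bigl(\mathbb F\cap(x,1]\bigr)$$
satisfies $\rho(x/2)=\rho(x)+1$ on $(0,1]$.

In any forest, let $\mu_k\in\mathbb F$ be the measure of $[\mathrm{Mode}_k]$. Since $M\ge2$, Rule 1 gives $2^{-|\mathrm{Cword}_k(a)|}\mu_{\mathrm{Link}_k(a)}<\mu_k$. It follows that
$$|\mathrm{Cword}_k(a)|+\rho(\mu_{\mathrm{Link}_k(a)})\ge\rho(\mu_k)+2^{1-N}.$$
Averaging over $p$ and a stationary distribution shows that $\mathcal L(N,p)\ge2^{1-N}$ for every source. Now let $H(p)\to0$. $\blacksquare$

## 8 Conclusions

We showed that G-optimal $N$-bit-delay AIFV codes can be constructed in strongly polynomial time for every fixed $N$, without any assumption on the links or any test after the construction. We also showed that a delay of $\log(1/\delta)+O(1)$ bits is necessary and sufficient for redundancy $\delta$ on all memoryless sources.

Two questions remain. The exponent of the running time is doubly exponential in $N$, so the construction is not yet practical. Also, the constant in Theorem 4 is undetermined. The lower bound $2^{1-N}$ is exact for $N=1,2$ [4, 5, 6], but we have not proved this for larger $N$.

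## Appendix: Upper bound on the redundancy

We describe a finite-precision arithmetic code and compare it with the optimum through (3). Discarding one side of an interval is a familiar way to avoid carries in range coding. The work lies in making the total loss $O(2^{-N})$ uniformly in the source.

Let $a^*$ be a most probable symbol, and put
$$n=2^N,\qquad m=\lceil1/(1-p_{\max})\rceil,\qquad\varepsilon=1/m,\qquad t=\varepsilon n.$$
Then $\varepsilon\le1/2$ and $\varepsilon\le1-p_{\max}<2\varepsilon$. Let $t_0$ be a sufficiently large absolute constant.

### A.1 The case $t<t_0$

We use a symbol-wise Golomb–Rice code with modes $[0,j/n)$, $n/2<j\le n$. In mode $j$, the symbol $a^*$ receives the region $[0,(j-1)/n)$. Its codeword is empty, except that for $j=n/2+1$ it outputs 0 and links to $[0,1)$.

Every other symbol outputs the $N$-bit address of $[(j-1)/n,j/n)$, followed by a Huffman codeword for the source conditioned on $a\ne a^*$. It then links to $[0,1)$.

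Let $H'$ be the entropy of this conditional source and $\bar p=1-p_{\max}<2t_0/n$. The expected code length is at most $2/n+\bar p(N+H'+1)$, while $H(p)\ge\bar p\log(1/\bar p)+\bar pH'$. The redundancy is thus at most $2/n+\bar p\log(2\bar pn)\le O(1/n)$.

From now on, assume $t\ge t_0$. In particular, $n$ is large.

### A.2 Placing and rounding intervals

The *cell* of an interval $I$ is the smallest dyadic interval containing it. Let $c(I)$ be the length of the cell, and call $u(I)=c(I)/n$ the *unit*. We call $I$ *admissible* if its endpoints are multiples of $u(I)$, and *wide* if $|I|\ge c(I)/64$.

The midpoint of the cell divides $I$ into two *sides*. Let $\sigma(I)$ be the length of the shorter one, and put
$$f(x)=\min\{x,x^{-1/3}\},\qquad\varphi(I)=\frac{c(I)}t\,f\!\left(\frac{t\,\sigma(I)}{c(I)}\right).$$
This quantity will pay for the loss caused by straddling the midpoint. For wide $I$, both $\varphi(I)$ and $u(I)$ are $O(|I|/t)$.

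**Lemma 5 (Placement).** Let $u$ be a power of two. Let $J$ be an interval with endpoints in $u\mathbb Z$, contained in a dyadic interval of length $G\le nu$, and put $\nu=\lceil G/(tu)\rceil$. Let $y_1\le y_2\le\cdots$ be positive multiples of $u$ with sum at most $|J|-(\nu-1)u$.

From a prescribed end of $J$, leave a gap in $\{0,u,\dots,(\nu-1)u\}$, and then lay consecutive intervals $I_r$ of lengths $y_r$. These intervals are admissible, and the following hold.

a. For every gap and every $\delta>0$, the intervals with $y_r\le\delta c(I_r)$ have total length at most $8\delta G$.

b. For some gap, $\sum_r\varphi(I_r)=O(G/t)$.

*Proof.* Admissibility follows from $c(I_r)\le nu$.

**a.** For each power of two $\beta$, the intervals with $y_r\in(\beta/2,\beta]$ fill a single interval, of length $Y_\beta$, say. Each one that is counted contains the midpoint of its cell in its interior. That point is a multiple of a power of two exceeding $\beta/(4\delta)$. Hence at most $4\delta Y_\beta/\beta+1$ are counted, with total length at most $4\delta Y_\beta+\beta$. Only $\beta<2\delta G$ can contribute, and summing gives the claim.

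**b.** Intervals of length $u$ are dyadic and contribute at most $G/t$ in total.

Consider each dyadic interval $Z$ of length $c=2^{-j}G\ge2u$ inside the given one, and put $v=c/t$. Suppose that the midpoint of $Z$ is interior to some $I_r$ with $y_r\le c$, at distance $d$ from its nearer end. Then put
$$F_Z=vf(d/v),\qquad F'_Z=vf(y_r/v).$$
Otherwise put $F_Z=F'_Z=0$. It suffices to bound $\sum_ZF_Z$ for some gap.

A given $I_r$ arises for at most two $Z$, and each has $c\le c(I_r)$. Thus, for every gap,
$$\sum_ZF'_Z\le2\sum_ry_r\min\bigl\{1,(ty_r/c(I_r))^{-4/3}\bigr\}=O(G/t),$$
by part a with $\delta=2^e/t$ for $e=0,1,\dots$.

Now fix $Z$ and vary the gap. Relative to the intervals, the midpoint visits $\nu$ consecutive points of $u\mathbb Z$. Over any $q$ interior lattice points of one interval,
$$\sum f(d/v)\le2\sum_{e=1}^q(eu/v)^{-1/3}\le3q(qu/v)^{-1/3}.$$
If all interior lattice points of an $I_r$ with $y_r\ge2u$ are visited, then $qu\ge y_r/2$. Since also $f(d/v)\le y_r/v$, the sum is at most $4qf(y_r/v)$. At most two intervals are visited only partly, and each contributes at most $3\nu(\nu u/v)^{-1/3}\le3\nu2^{-j/3}$.

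Averaging over the gaps gives
$$\operatorname{avg}F_Z\le4\operatorname{avg}F'_Z+6v\,2^{-j/3}.$$
There are $2^j$ intervals $Z$ at level $j$, and $2^jv=G/t$. Hence $\operatorname{avg}\sum_ZF_Z=O(G/t)$. $\blacksquare$

We always use the gap supplied by part b. It is shorter than $G/t$.

To *round* numbers $x_r\ge2u$, we round their partial sums up to multiples of $u$ and take differences. The results satisfy $|y_r-x_r|<u$ and $0\le\sum y_r-\sum x_r<u$. From
$$x\ln(x/y)\le(x-y)+(x-y)^2/y\tag{6}$$
we obtain
$$\sum_rx_r\ln(x_r/y_r)\le2\sum_ru^2/x_r.\tag{7}$$

### A.3 Coding steps

A *bundle* is a nonempty set of one-symbol extensions of a source string. We identify it with the event that the source starts with one of its members. A one-member bundle $\{s\}$ is immediately replaced by the bundle of all one-symbol extensions of $s$, which is the same event. A bundle is *balanced* if no member has more than a fraction $1-\varepsilon$ of its probability. The bundle of all extensions of a string is always balanced.

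A *state* $(\Lambda,I)$ consists of a bundle and an admissible interval. Its *potential* is
$$\Phi(\Lambda,I)=\frac{\varphi(I)+\chi\,u(I)}{|I|},$$
where $\chi=0$ if $\Lambda$ is balanced and $\chi=1$ otherwise. The *size* of an event $E\subseteq\Lambda$ is $\Pr(E\mid\Lambda)\,|I|$.

A *step* partitions $\Lambda$ into bundles $\Lambda_r$, called *pieces*, and gives them disjoint admissible intervals $I_r\subseteq I$. If the pieces have sizes $x_r$, the *loss* of the step is $|I|^{-1}\sum_rx_r\ln(x_r/|I_r|)$. We define three kinds of steps, each satisfying
$$\text{loss}=O\bigl(\Phi(\Lambda,I)+1/t\bigr),\qquad\sum_r\frac{x_r}{|I|}\Phi(\Lambda_r,I_r)=O(1/t).\tag{8}$$
Below, $c,u,\sigma$ refer to $I$.

**Cut step.** This step is used when $I$ is not wide. Besides (8), it leads to a wide interval with probability at least $1/2$. Put $v=c/t=u/\varepsilon$ and $i=\sigma/v$.

If $i<1000$, keep $\Lambda$ and discard the shorter side. The loss is at most $2\sigma/|I|=O(\Phi)$. The remaining side fills at least half of its own cell, so it is wide and (8) holds.

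Otherwise, put $w=i^{1/3}v$. Then
$$10v\le w\le\sigma/100,\qquad w^2/\sigma=v^2/w=\varphi(I).$$

*a. Choosing the pieces.* Represent events by segments of an auxiliary line of length $|I|$, according to their sizes. Mark the point at distance $\sigma$ from the left end. Start with $B=\Lambda$ and repeat the following.

1. If the mark is within $2w$ of an end of $B$, make $B$ a piece and stop.
2. Order $B$ with a largest member first and a second largest last, and let $b$ be the member containing the mark. If $b$ has size at most $w$, split $B$ into two pieces just before $b$ and stop.
3. Otherwise, the members before $b$ and those after $b$ form at most two pieces. Continue with $B$ equal to the bundle of all extensions of $b$.

The sizes of successive $b$ shrink by a factor of $1-\varepsilon$ or less, so the process stops. Some boundary between pieces then lies within $2w$ of the mark. Send the pieces to its left to the shorter side of $I$, and the others to the longer side.

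Pieces made in 1 and 2 have size at least $w$. A piece made in 3 has size at least $\varepsilon$ times that of $b$. Indeed, if $b$ is not first, the piece contains a member at least as large as $b$. If $b$ is first, the claim follows from the balance of $B$. The only possible exception is one piece of the first round, when $\chi=1$.

All other pieces thus have size at least $\varepsilon w\ge10u$. If the exceptional piece has size below $4u$, give it the outermost unit of the longer side and set it aside. Its interval is wide, and it adds $O(\chi u/|I|)$ to the loss. For the remaining pieces, a geometric sum gives
$$\sum_r\frac{u^2}{x_r}\le\frac{2u^2}{\varepsilon^2w}+\frac{2u^2}w+\chi u=O(\varphi(I)+\chi u).\tag{9}$$

We also need the following bound, for every $z>0$:
$$\sum_{r:\,x_r\le z}x_r=O(z/\varepsilon).\tag{10}$$
To see it, ignore the at most four pieces of the first and last rounds. In the first other round that makes a piece of size at most $z$, the member $b$ has size at most $z/\varepsilon$, and it contains all later pieces.

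*b. Assigning intervals.* Consider a side of length $Y$ whose pieces have total size $X$. It lies in a dyadic interval of length $G<2Y$ that has the midpoint of the cell of $I$ as an endpoint. Let $Y'$ be $Y$ minus the largest gap in Lemma 5 and minus any unit set aside. Then
$$|X-Y'|\le3w+2Y/t,\qquad0.9\le Y'/X\le1.1.$$
Multiply the sizes by $Y'/X$ and round them. The results $y_r$ sum to $Y'$ and satisfy $x_r/2\le y_r\le2x_r$. Place them by Lemma 5, starting at the midpoint.

*c. Loss.* By (6) and (7), this side contributes at most
$$(X-Y')+\frac{(X-Y')^2}{Y'}+O\Bigl(\sum_ru^2/x_r\Bigr)$$
to $|I|\cdot\text{loss}$. The first terms of the two sides sum to at most $2|I|/t+\chi u$. The second term is $O(w^2/\sigma+|I|/t)$, and (9) bounds the third. This proves the first part of (8).

*d. New states.* Lemma 5b gives $\sum_r\varphi(I_r)=O(|I|/t)$. By (10) and the increasing order of placement, $I_r$ lies within distance $G/t+O(y_r/\varepsilon)$ of the midpoint. Its cell is at most twice that long, so
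$$u(I_r)\le\frac{2G}{tn}+O(y_r/t).$$
There are at most $n$ pieces, so $\sum_ru(I_r)=O(|I|/t)$. Since $x_r\le2y_r$, the second part of (8) follows.

Finally, Lemma 5a with $\delta=1/64$ bounds the total length of the non-wide intervals by $|I|/4$. Their total probability is therefore at most $1/2$.

**Allocation in a wide interval.** The other two steps are used when $I$ is wide, and they share one allocation rule. Multiply all sizes by $1-A/t$, where $A$ is a large absolute constant and $t_0\ge10A$. This costs $O(1/t)$ in loss and frees a length of at least $Ac/(64t)$. That is enough for the gap of Lemma 5 with $G=c$ and for the $O(1)$ additional units needed below.

Apart from the bins of the split step, at most one piece will have size below $4u$. It receives one unit at an end of $I$, which adds $O(1/t)$ to the loss. The other pieces are rounded and placed by Lemma 5, and they receive lengths at least $x_r/2$. By (7) and Lemma 5b, (8) holds if these pieces satisfy
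$$\sum_ru^2/x_r=O(u/\varepsilon),\qquad\#\{\text{unbalanced pieces}\}=O(1/\varepsilon),\tag{11}$$
because $u(I_r)\le u$ and $u/\varepsilon=O(|I|/t)$.

**Run step.** This step is used when $I$ is wide, $p_{\max}>1/2$, and $\Lambda$ has a member $sa^*$. The pieces are
$$\Lambda\setminus\{sa^*\},\qquad\{s(a^*)^jb\mid b\ne a^*\}\ \ (1\le j<m),\qquad\{s(a^*)^m\}.$$
Since $p_{\max}\ge4^{-(1-p_{\max})}$, we have $p_{\max}^m\ge1/16$. Every piece but the first therefore has size at least $\varepsilon|I|/16\ge tu/1024\ge4u$. There are $m+1$ pieces, so (11) holds.

**Split step.** This step is used in all other states with wide $I$. Call a member *fine* if its scaled size is at most $u/n$.

For each power of two $\beta\le u/n$, pack the members with scaled size in $(\beta/2,\beta]$ into bins of length $n\beta$. Open a new bin only when the next member does not fit. In every bin but the last of its class, at most a fraction $1/n$ is unused, and the last bins have total length at most $2u$.

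Lay the bins from one end of $I$ in decreasing order of length. They become dyadic intervals, and the units they occupy exceed their contents by $O(u)$. Make the contents of each bin a piece, with the bin as its interval. Such an interval is wide and at least as long as the scaled size of its piece, so these pieces respect (8).

Put $\theta=n^{-1/2}$. Each remaining member with conditional probability at least $\theta$ becomes a piece by itself. Group the others into pieces of conditional probability in $[2\theta,3\theta)$, with at most one smaller leftover piece. Apart from the leftover, there are at most $\sqrt n$ such pieces, all balanced and of size at least $\sqrt n\,u/64$. Thus (11) holds.

A given member takes part in at most five split steps. To see this, note that a member that is not fine has conditional probability above $n^{-2}$, while a fine member has conditional probability at least $1/(2n)$ within its bin. After one split, every member is therefore alone or has conditional probability at least $n^{-3/2}/3$, and it is never fine again. Each further split isolates it or multiplies this probability by at least $\sqrt n/3$, and no other step decreases it. After four splits the probability is at least $1/81\ge\theta$, so the fifth isolates the member.

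### A.4 The resulting code

*Proof of the upper bound in Theorem 4.* Start from the bundle of all symbols and the interval $[0,1)$, and apply the steps repeatedly. Along every source sequence, the members of the bundles become arbitrarily long. Indeed, splits are bounded as above, a discarding cut is followed by a run or a split, and every other step shrinks the bundle or moves to longer strings.

**a. The code has delay $N$.** For a nonempty source string $s$, take the first step at which its event is a union of pieces. Let $E(s)$ be the union of their intervals, and give the empty string $[0,1)$.

The set $E(s)$ is either one admissible interval or a union of units of one cell. Hence $E(s)=[w_sS_s]$ for a binary string $w_s$ and a basic mode $S_s$. The sets $E(sa)$, $a\in\mathbb A_M$, are disjoint subsets of $E(s)$.

Give $s$ a tree of mode $S_s$ in which $a$ outputs the part of $w_{sa}$ following $w_s$ and links to the tree of $sa$. This infinite family obeys Rule 1, so (3) applies with $g=\mathcal L(N,p)$.

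**b. The number of steps.** Let $\tau$ be the number of steps until the bundle consists of strings longer than $\ell$. Call a symbol *ordinary* unless it is $a^*$ and $p_{\max}>1/2$. The expected number of ordinary symbols among the first $\ell$ is at most $2\varepsilon\ell$.

Splits occur only at ordinary symbols, at most five times each. Each run, except possibly the last, consumes $m$ symbols or stops at a new ordinary symbol. Each cut leads to a wide state with probability at least $1/2$, and a wide state is either final or starts a run or a split. Therefore
$$\mathbb E\tau=O(\varepsilon\ell+1).$$
The initial potential is $O(1/t)$, and by (8) so is the conditional expectation of each later potential. The expected total loss is thus $O((\mathbb E\tau+1)/t)=O(\ell/n+1)$.

**c. The code length.** Let $s$ be the first $\ell$ source symbols and $(\Lambda_\tau,I_\tau)$ the final state. Since $I_\tau\subseteq E(s)$, we have $|w_s|\le-\log|I_\tau|$.

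A step multiplies $\Pr(\Lambda)/|I|$ by $x_r/|I_r|$. Hence $\mathbb E[-\log|I_\tau|]$ equals the entropy of the final state plus $1/\ln2$ times the expected total loss. The state before the last step is determined by $s$, and a step has at most $n+M$ pieces. It follows that
$$\mathbb E|w_s|\le\ell H(p)+\log(n+M)+O(\ell/n+1).$$
Combine this with (3), divide by $\ell$, and let $\ell\to\infty$. We obtain $\mathcal L(N,p)\le H(p)+O(2^{-N})$. $\blacksquare$
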